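# Locality Birkhoff factorisation without connectedness or the Rota–Baxter identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clavier, Guo, Paycha and Zhang proved that Birkhoff factorisation preserves locality and partial multiplicativity, for a connected graded locality Hopf algebra and a locality Rota–Baxter target. We remove both hypotheses. For an arbitrary locality bialgebra we give a necessary and sufficient condition for the factorisation to exist. In characteristic zero we construct a multiplicative factorisation without the Rota–Baxter identity, and we determine exactly which targets admit a natural multiplicative renormalisation. For meromorphic germs with linear poles, we classify all multiplicative subtraction schemes and show that each is conjugate to minimal subtraction.

## 1. Introduction

### Previous results

The main theorem of Clavier, Guo, Paycha and Zhang is the following locality version of the Connes–Kreimer factorisation [CK]. Definitions are recalled in §2.

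> **Theorem** [CGPZ, Theorem 5.8]. Let $H$ be a connected graded locality Hopf algebra and $A$ a commutative locality algebra. Let $P$ be an idempotent locality Rota–Baxter operator of weight $-1$ on $A$, with image $A_1\ni1$ and kernel $A_2$. Every locality character $\phi:H\to A$ factors uniquely as $\phi_1^{-1}*\phi_2$, where $\phi_1,\phi_2$ are independent locality characters with $\phi_i(\ker\varepsilon)\subseteq A_i$. If $A_2$ is a locality ideal, then $\phi_1^{-1}=P\phi$.

Their Theorem 4.10 is a version for connected graded coalgebras. These theorems give sufficient conditions in their Problems 1.3 and 1.4, which ask when renormalisation preserves locality and partial multiplicativity. To my knowledge they remain the strongest such results for general locality relations. The 2025 account [Cl, §3.4.4] still assumes a connected grading, and [CFLP, GXZ, HPST] develop the framework in other directions.

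More is known when all pairs of elements are independent.

- Manchon [Ma] treats connected filtered Hopf algebras.
- Kock [Ko] treats pointed bialgebras with $\phi=1$ on group-like elements, and certain cases that reduce to this by normalisation.
- Ebrahimi-Fard, Guo and Manchon [EGM] give an exponential factorisation in complete filtered algebras, for operators that need not be Rota–Baxter.

The principal target in applications is the algebra $\mathcal M$ of meromorphic germs with linear poles. Guo, Paycha and Zhang [GPZ2] proved that the Chen fractions and the Speer fractions generate locality polynomial algebras. They deduced that, on the corresponding subalgebras of $\mathcal M$, every generalised evaluator differs from minimal subtraction by an automorphism.

### New results

- **Theorem A** needs no grading, connectedness, pointedness or antipode. A Birkhoff factorisation exists if and only if one exists on each simple subcoalgebra, where the problem involves only ordinary algebras. The factorisation is then unique, local and multiplicative.
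- **Theorem B** removes the Rota–Baxter identity in characteristic zero.
- **Theorem C** gives a necessary and sufficient condition for a natural, local, multiplicative renormalisation to exist. The condition is strictly weaker than the existence of a Rota–Baxter projection.
- **Theorem D** classifies the schemes on $\mathcal M$ to which the last clause of the theorem above applies. It extends the polynomiality and transitivity results of [GPZ2] from two families of poles to all linear poles.

Theorem A is modelled on Takeuchi's lemma that convolution invertibility is detected on the coradical [Ta]. The difficulty is that products are only partially defined, and an arbitrary extension from the coradical need not preserve locality. Lemmas 1 and 3 overcome this.

## 2. Definitions and statements

### 2.1 Locality structures

We follow [CGPZ] and work over a field $K$.

A *locality vector space* has a symmetric relation $\top$, called independence, for which every *polar set*
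$$U^\top=\{x: x\top u\text{ for all }u\in U\}$$
is a subspace. The smallest polar set containing $U$ is $\overline U=U^{\top\top}$. Intersections of polar sets are polar, and
$$U\top W\ \Longrightarrow\ \overline U\,\top\,\overline W, \tag{1}$$
because $\overline W\subseteq U^\top$ and $\overline U\,\top\,U^\top$. For a subspace $Z$, let $Z\otimes_\top Z$ be the span of the tensors $x\otimes y$ with $x,y\in Z$ and $x\top y$.

Two maps $f,g$ are *independent* if $x\top y$ implies $f(x)\top g(y)$. A *locality map* is a map independent of itself. A linear operator is *polar-stable* if it maps each polar set into itself. This is equivalent to being independent of the identity.

A *locality algebra* is a locality vector space $A$ with a linear map $\mu:A\otimes_\top A\to A$, written $ab=\mu(a\otimes b)$, such that:

- the product is associative on pairwise independent triples;
- there is a unit $1$, independent of every element;
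- each polar set is a *locality subalgebra*, meaning a subspace closed under products of independent elements.

A locality subalgebra need not contain $1$. The algebra is *commutative* if $ab=ba$ whenever $a\top b$. Linearity on $A\otimes_\top A$ is used implicitly in [CGPZ, Proposition 4.9] to define convolution, and is explicit in [CFLP, GXZ].

A *locality coalgebra* is a counital coalgebra and locality vector space with $\Delta Z\subseteq Z\otimes_\top Z$ for each polar set $Z$. In particular, polar sets are subcoalgebras.

A *locality bialgebra* $H$ has both structures, with $1$ group-like, and with $\Delta$ and $\varepsilon$ multiplicative on independent pairs. Thus multiplication $m:X\otimes Y\to H$ is a coalgebra map whenever $X\top Y$ are polar sets. A *locality Hopf algebra* also has a polar-stable antipode $\sigma$. A *locality character* is a unital linear locality map that is multiplicative on independent pairs.

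### 2.2 The factorisation theorems

Let $C$ be any locality coalgebra, $A$ a locality algebra, and $\phi:C\to A$ a linear locality map. Call a family $\Phi$ of linear maps $C\to A$ *compatible* if any two members, equal or not, are independent. Fix a compatible family containing $\phi$. The main case is $\Phi=\{\phi\}$.

For polar sets $Z\subseteq C$ put
$$B(Z)=\overline{\textstyle\bigcup_{f\in\Phi}f(Z)},$$
and define
$$R=R_\Phi=\{f\in\operatorname{Hom}(C,A): f(Z)\subseteq B(Z)\text{ for all polar }Z\}.$$
The assignment $B$ is monotone, and (1) gives
$$Z_1\top Z_2\ \Longrightarrow\ B(Z_1)\top B(Z_2). \tag{2}$$

Hence **all elements of $R$ are locality maps, and any two of them are independent**. Membership in $R_{\{\phi\}}$ therefore gives all the locality conclusions of [CGPZ]. For example, if a locality map $\psi$ is independent of $\phi$, then $R_{\{\phi\}}$ and $R_{\{\psi\}}$ both lie in $R_{\{\phi,\psi\}}$, so their elements are mutually independent.

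In §3 we prove two facts.

- $R$ is an associative algebra under $f*g=\mu(f\otimes g)\Delta$, with unit $e=1\varepsilon$.
- For each simple subcoalgebra $S\subseteq C$, the space $B_S:=B(\overline S)$ is an ordinary algebra, with an everywhere defined product.

Write $R(S)=\operatorname{Hom}(S,B_S)=S^*\otimes B_S$. Let $I\subseteq R$ be the ideal of maps vanishing on the coradical $C_0$, which is the sum of the simple subcoalgebras.

A *splitting* is a vector space decomposition $A=A_1\oplus A_2$ whose projection $P$ onto $A_1$ is polar-stable. It is a *Rota–Baxter splitting* if both summands are locality subalgebras. By [CGPZ, Proposition 3.22], this says exactly that $P$ is an idempotent locality Rota–Baxter operator of weight $-1$.

Let $R_i\subseteq R$ consist of the $A_i$-valued maps, and put $I_i=I\cap R_i$. If $A_i$ is a locality subalgebra, let $\mathcal G_i$ be the group of units of the monoid $e+R_i$. Define $\mathcal G_i(S)\subseteq R(S)$ in the same way. A *Birkhoff factorisation* is an identity
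$$\phi=\phi_1^{-1}*\phi_2,\qquad \phi_i\in\mathcal G_i.$$

By *the multiplicative setting* we mean that $C$ is a locality bialgebra, $A$ is commutative, and $\phi$ is a locality character.

**Theorem A.** *Let $A=A_1\oplus A_2$ be a Rota–Baxter splitting and $C$ any locality coalgebra.*

1. *The map $\phi$ has a Birkhoff factorisation in $R$ if and only if $\phi|_S$ has one in $S^*\otimes B_S$ for every simple subcoalgebra $S$.*
2. *The factorisation is unique.*
3. *In the multiplicative setting, $\phi_1$, $\phi_2$ and their inverses are locality characters.*
4. *If $1\in A_1$ and $A_2$ is a two-sided locality ideal, the factorisation exists exactly when $\phi$ is invertible in $R$. In that case $\phi_1^{-1}=P\phi$.*

For a connected graded $H$, the only simple subcoalgebra is $K1$, and $\phi=e$ there. So Theorem A contains the theorem of [CGPZ].

Working inside $R_\Phi$ loses no factorisations. Suppose that $\phi=\phi_1^{-1}*\phi_2$ and that the four maps $\phi_i^{\pm1}$ form a compatible family $\Phi'$. Then $\phi\in R_{\Phi'}$, so we may take $\Phi=\Phi'\cup\{\phi\}$. Since $R_{\{\phi\}}\subseteq R_\Phi$, a factorisation in $R_{\{\phi\}}$ is unique among all of these.

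**Theorem B.** *Let $\operatorname{char}K=0$.*

1. *Let $P$ be any polar-stable linear operator on $A$. Suppose that $C_0=KJ$, with $J$ group-like and $\phi(J)=1$. There is a unique $\chi\in I$ such that*
$$\phi=\exp(P\chi)*\exp(\chi-P\chi).$$
2. *Let $A=A_1\oplus A_2$ be a splitting in which only $A_1$ is assumed to be a locality subalgebra, and let $C$ be arbitrary. There is a factorisation*
$$\phi=\phi_1^{-1}*\exp z,\qquad \phi_1\in\mathcal G_1,\quad z\in I_2,$$
*if and only if $\phi|_S\in\mathcal G_1(S)$ for every simple $S$. It is unique. If $A_2$ is also a locality subalgebra, it is the Birkhoff factorisation.*

*In the multiplicative setting, both factors in either part are locality characters.*

**Corollary.** *Suppose that $1\in A_1$, and that $a\top a$ holds in $A$ only for $a\in K1$, as is the case in $\mathcal M$. Then the criteria in Theorems A(1) and B(2) hold for every locality character on every locality Hopf algebra.*

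### 2.3 The exact condition on the target

Let $A$ be a commutative locality algebra and $A_1$ a subspace containing $1$. A *renormalisation rule* for $(A,A_1)$ assigns a locality character $\phi_+:H\to A$ to every locality character $\phi:H\to A$ on every connected graded locality Hopf algebra. It must satisfy:

- **(R1)** $\phi_+(H)\subseteq A_1$, and $\phi_+=\phi$ if $\phi(H)\subseteq A_1$.
- **(R2)** $\phi_+$ is independent of $\phi$.
- **(R3)** $(\phi\theta)_+=\phi_+\theta$ for each morphism $\theta:H'\to H$ of locality Hopf algebras, graded or not.

**Theorem C.** *In characteristic zero, a renormalisation rule for $(A,A_1)$ exists if and only if $A_1$ is a locality subalgebra and is the image of a polar-stable projection.*

*Some pairs satisfy this condition although $A_1$ belongs to no Rota–Baxter splitting. For every prime $p$, the condition is not sufficient over $\mathbb F_p$.*

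### 2.4 Meromorphic germs

Here $K=\mathbb Q$. Fix a positive definite rational inner product on the space of rational linear forms in countably many variables. The letters $U,V,W$ denote finite-dimensional subspaces of this space, and $V\ominus U$ is the orthogonal complement of $U$ in $V$.

Let $\mathcal O(V)$ be the ring of holomorphic germs at $0$ in the variables $V$, with rational Taylor coefficients. Obtain $\mathcal M(V)$ from it by inverting all nonzero elements of $V$. Put
$$\mathcal M=\bigcup_V\mathcal M(V),\qquad \mathcal M_+=\bigcup_V\mathcal O(V).$$
Each germ $f$ lies in $\mathcal M(V)$ for a smallest $V=\operatorname{Dep}(f)$ [GPZ2, §2.3]. Two germs are independent, written $f\perp g$, if these spaces are orthogonal.

Let $F_U$ be the span of the *simplex fractions* $L_1^{-s_1}\cdots L_n^{-s_n}$, where $(L_i)$ is a basis of $U$ and all $s_i\ge1$. Set $F_0=\mathbb Q$. We use the Laurent decomposition of [GPZ1, Theorems 4.13 and 5.3], recalled in [GPZ2, §2.2]:
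$$\mathcal M(V)=\bigoplus_{U\subseteq V}F_U\cdot\mathcal O(V\ominus U). \tag{3}$$
The summand indexed by $U$ is isomorphic to $F_U\otimes\mathcal O(V\ominus U)$, because the two factors use separate variables. *Minimal subtraction* $\pi_+$ is the projection onto the summand $U=0$.

A *multiplicative scheme* is a polar-stable projection $\pi$ of $\mathcal M$ onto $\mathcal M_+$ such that $\pi(fg)=\pi(f)\pi(g)$ for $f\perp g$. Equivalently, its kernel is a locality ideal. By (3), $\pi_+$ is one. An *evaluator* is a linear form $\mathcal M\to\mathbb Q$ that is multiplicative on orthogonal pairs and extends evaluation $\mathrm{ev}_0$ on $\mathcal M_+$.

For $U\ne0$, let $D_U$ be the sum of the spaces $F_{U'}\cdot F_{U\ominus U'}$ over $0\ne U'\subsetneq U$. Choose a complement $N_U$ of $D_U$ in $F_U$ spanned by simplex fractions.

**Theorem D.**

1. *For every $V$, multiplication is an isomorphism*
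$$\bigoplus_{\mathcal U}\ \bigotimes_{U\in\mathcal U}N_U\ \longrightarrow\ F_V,$$
*where $\mathcal U$ ranges over the sets of nonzero, pairwise orthogonal subspaces with sum $V$. Thus $\bigoplus_VF_V$ is a locality polynomial algebra.*
2. *Restriction to the spaces $N_U$ identifies the set of multiplicative schemes with $\prod_{U\ne0}\operatorname{Hom}(N_U,\mathcal O(U))$. It identifies the set of evaluators with $\prod_{U\ne0}\operatorname{Hom}(N_U,\mathbb Q)$.*
3. *Every multiplicative scheme has the form $\pi_+T$, and every evaluator has the form $\mathrm{ev}_0\pi_+T$, where $T$ is a locality algebra automorphism of $\mathcal M$ fixing $\mathcal M_+$ pointwise.*

Together with Theorem A, this determines the renormalised character for any locality Hopf algebra and any multiplicative scheme on $\mathcal M$. It is $\pi_+T\phi$, where $T$ depends only on the scheme.

## 3. Convolution algebras and the coradical

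We use the following standard facts about coalgebras over a field [Mo, Chapter 5; Sw, Chapters VIII and IX].

- **(C1)** Every element lies in a finite-dimensional subcoalgebra. The sum of the simple subcoalgebras is direct.
- **(C2)** A simple subcoalgebra of a sum of subcoalgebras lies in one of the summands.
- **(C3)** The coradical filtration $G_0\subseteq G_1\subseteq\cdots$ of a coalgebra $G$ is exhaustive, and $\Delta G_n\subseteq\sum_iG_i\otimes G_{n-i}$.
- **(C4)** $(X\otimes Y)_0\subseteq X_0\otimes Y_0$.

**Lemma 1.** *Let $S$ be a simple subcoalgebra of a locality coalgebra $C$.*

*(a) There is a linear projection $r_S:C\to S$ that kills every subcoalgebra not containing $S$.*

*(b) $S\top S$.*

*Proof.* Let $N$ be the sum of all subcoalgebras not containing $S$. By (C2), $S\not\subseteq N$, so $S\cap N=0$ by simplicity. Choose a projection onto $S$ that kills $N$. This proves (a).

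Take $0\ne c\in S$ and write $\Delta c=\sum_i a_i\otimes b_i$, with $a_i,b_i\in C$ and $a_i\top b_i$. We have $(r_S\otimes r_S)\Delta c=\Delta c\ne0$. So for some $i$, both $r_S(a_i)$ and $r_S(b_i)$ are nonzero. By (a), the subcoalgebras $\overline{\{a_i\}}$ and $\overline{\{b_i\}}$ both contain $S$. They are independent by (1), which proves (b). ∎

By (1) and (2), it follows that $B_S\top B_S$. So $B_S$ is an ordinary unital associative algebra.

We need convolution on several coalgebras related to $C$. Call a coalgebra $G$ a *test coalgebra* if it is equipped with subspaces $G(Z)$, indexed by the polar sets of $C$, such that $G(C)=G$ and
$$\Delta G(Z)\subseteq\sum_{\substack{Z_1,Z_2\subseteq Z\\ Z_1\top Z_2}}G(Z_1)\otimes G(Z_2). \tag{4}$$
A *morphism* of test coalgebras is a coalgebra map $\theta:G\to G'$ with $\theta G(Z)\subseteq G'(Z)$ for all $Z$. Put
$$R(G)=\{f\in\operatorname{Hom}(G,A): f(G(Z))\subseteq B(Z)\text{ for all polar }Z\}.$$

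We use three examples.

1. Take $G=C$ and $G(Z)=Z$. Condition (4) follows from (1), and $R(C)=R$.

2. Take $G=S$ simple and $G(Z)=S\cap Z$, which is $0$ or $S$. If $S\subseteq Z$, Lemma 1 lets us take $Z_1=Z_2=\overline S$ in (4). Here $R(S)=\operatorname{Hom}(S,B_S)$, and the inclusion $S\to C$ is a morphism.

3. For polar sets $X\top Y$, take $G=X\otimes Y$ and $G(Z)=(X\cap Z)\otimes(Y\cap Z)$. To check (4), expand $\Delta x=\sum x'\otimes x''$ in independent pairs from $X\cap Z$, and expand $\Delta y$ likewise in $Y\cap Z$. Then $\{x',y'\}\top\{x'',y''\}$, so the closures of these two sets serve as $Z_1$ and $Z_2$. The maps $p_1=\mathrm{id}\otimes\varepsilon$ and $p_2=\varepsilon\otimes\mathrm{id}$ are morphisms to $C$. If $C$ is a locality bialgebra, so is $m$.

**Lemma 2.** *Let $G$ be a test coalgebra.*

*(a) $R(G)$ is an associative algebra with unit $e$, and it is stable under composition with polar-stable operators on $A$. The maps with values in a given locality subalgebra are closed under $*$.*

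*(b) A morphism $\theta:G\to G'$ induces a unital homomorphism $\theta^*:R(G')\to R(G)$, $f\mapsto f\theta$.*

*(c) Put $I^{(n)}=\{f\in R(G):f(G_{n-1})=0\}$, with $G_{-1}=0$. This filtration is complete and separated, and $I^{(p)}*I^{(q)}\subseteq I^{(p+q)}$.*

*Proof.* For $f,g\in R(G)$, (2) and (4) give
$$(f\otimes g)\Delta G(Z)\subseteq B(Z)\otimes_\top B(Z).$$
So $f*g$ is defined and lies in $R(G)$. If $f,g$ take values in a locality subalgebra $A'$, the same expansion lies in $A'\otimes_\top A'$, so $f*g$ takes values in $A'$.

To prove associativity, extend $\mu$ arbitrarily to a linear map $\tilde\mu:A\otimes A\to A$. The two bracketings of $f*g*h$ at $c$ are obtained by applying $\tilde\mu(\tilde\mu\otimes\mathrm{id})$ and $\tilde\mu(\mathrm{id}\otimes\tilde\mu)$ to the single tensor
$$(f\otimes g\otimes h)(\Delta\otimes\mathrm{id})\Delta c.$$
Applying (4) twice shows that this tensor is a sum of pure tensors with pairwise independent entries. The two maps agree on such tensors.

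The rest of (a), and (b), are immediate from the definitions. The product rule in (c) follows from (C3). A Cauchy sequence is eventually constant at each element of $G$, and its pointwise limit again satisfies the conditions defining $R(G)$. ∎

Write $I(G)=I^{(1)}$, and define $R_i(G)$, $I_i(G)$ and $\mathcal G_i(G)$ as for $C$. If $A_i$ is a locality subalgebra, the geometric series gives
$$e+I_i(G)\subseteq\mathcal G_i(G). \tag{5}$$

**Lemma 3.** *If $A_i$ is a locality subalgebra, the restriction map $\mathcal G_i\to\prod_S\mathcal G_i(S)$ is surjective.*

*Proof.* Given maps $f_S\in R_i(S)$ for all simple $S$, put $f=\sum_Sf_Sr_S$. By (C1) and Lemma 1(a), this sum is finite at each element, and $f|_S=f_S$.

Let $Z$ be polar. If $S\not\subseteq Z$, then $r_S(Z)=0$. If $S\subseteq Z$, then $f_Sr_S(Z)\subseteq B_S\subseteq B(Z)$. Hence $f\in R_i$.

Now let $u_S\in\mathcal G_i(S)$. Applying this construction to $u_S-e$ and to $u_S^{-1}-e$ gives $u,u'\in e+R_i$ that restrict to $u_S$ and $u_S^{-1}$. Both $u*u'$ and $u'*u$ lie in $e+I_i$. By (5), $u$ is a unit of the monoid $e+R_i$. ∎

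Part (a) of the next lemma is the Bogoliubov–Atkinson recursion [At]. Part (b) is the factorisation of [EGM].

**Lemma 4.** *Let $P$ be polar-stable, put $P'=\mathrm{id}-P$, and let $\psi\in e+I(G)$.*

*(a) There is a unique $\chi\in I(G)$ with $(e-P\chi)*\psi=e+P'\chi$.*

*(b) In characteristic zero, there is a unique $\chi\in I(G)$ with $\psi=\exp(P\chi)*\exp(P'\chi)$.*

*Proof.* The two equations are respectively equivalent to
$$\chi=(e-P\chi)*(\psi-e)$$
and
$$\chi=\psi-e-\sum_{a+b\ge2}\frac{(P\chi)^{*a}*(P'\chi)^{*b}}{a!\,b!}.$$
Each right side maps $I(G)$ to itself. It sends arguments congruent modulo $I^{(n)}$ to values congruent modulo $I^{(n+1)}$. By Lemma 2(c), it has a unique fixed point. ∎

When $P$ is a projection, part (a) already gives the factorisation of [CGPZ, Theorem 4.10]. It does so on any locality coalgebra, for any $\phi$ that agrees with $e$ on the coradical.

**Lemma 5.** *Let $C$ be a locality bialgebra and let $A$ be commutative. For polar sets $X\top Y$, the subalgebras $p_1^*R$ and $p_2^*R$ of $R(X\otimes Y)$ commute with each other. An invertible $f\in R$ is a locality character if and only if*
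$$m^*f=p_1^*f*p_2^*f\quad\text{for all polar }X\top Y. \tag{6}$$
*In that case $f^{-1}$ is also a locality character.*

*Proof.* At $x\otimes y$, the products $p_1^*f*p_2^*g$ and $p_2^*g*p_1^*f$ take the values $f(x)g(y)$ and $g(y)f(x)$. These are equal.

By (1), condition (6) says exactly that $f$ is multiplicative on independent pairs. It then makes $f(1)$ an invertible idempotent of the algebra $B_{K1}$, so $f(1)=1$. Inverting (6) proves the last assertion. ∎

## 4. Proof of Theorem A and the Corollary

**Existence.** A factorisation restricts to one on each $S$, by Lemma 2(b).

Conversely, suppose that $\phi|_S=u_S^{-1}*v_S$ is a Birkhoff factorisation for every $S$. Use Lemma 3 to lift the two families to $u\in\mathcal G_1$ and $v\in\mathcal G_2$. Then $\psi=u*\phi*v^{-1}$ restricts to $e$ on every $S$, so $\psi\in e+I$. Lemma 4(a) gives $a\in e+I_1$ and $b\in e+I_2$ with $a*\psi=b$. By (5),
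$$\phi=(a*u)^{-1}*(b*v)$$
is a Birkhoff factorisation.

**Uniqueness.** In any $R(G)$, suppose that $\phi_1^{-1}*\phi_2=\psi_1^{-1}*\psi_2$ are two Birkhoff factorisations. Then
$$\psi_1*\phi_1^{-1}=\psi_2*\phi_2^{-1}\in(e+R_1(G))\cap(e+R_2(G))=\{e\}.$$

**Multiplicativity.** Let $G=X\otimes Y$, with $X\top Y$ polar. Since $\phi$ is multiplicative, $m^*\phi=p_1^*\phi*p_2^*\phi$. The commutation in Lemma 5 gives two Birkhoff factorisations of this element of $R(G)$:
$$(m^*\phi_1)^{-1}*m^*\phi_2=(p_1^*\phi_1*p_2^*\phi_1)^{-1}*(p_1^*\phi_2*p_2^*\phi_2).$$
By uniqueness, $\phi_1$ and $\phi_2$ satisfy (6). Lemma 5 now proves part 3.

**The ideal case.** Let $a\top b$. By polar stability, each component of $a$ in $A_1\oplus A_2$ is independent of each component of $b$. Expanding the product gives $P(ab)=P(a)P(b)$. Hence $f\mapsto Pf$ is a unital algebra endomorphism of $R$.

If $\phi$ is invertible, put $\phi_1=P(\phi^{-1})$ and $\phi_2=\phi_1*\phi$. Then $\phi_1\in\mathcal G_1$, with inverse $P\phi$. Also $P\phi_2=P(\phi_2^{-1})=e$, so $\phi_2\in\mathcal G_2$. Conversely, a map with a Birkhoff factorisation is invertible. ∎

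**Proof of the Corollary.** Since $B_S\top B_S$, we have $B_S=K1\subseteq A_1$. So $\mathcal G_1(S)$ is the whole unit group of $R(S)=S^*$.

The antipode is polar-stable, so $\phi\sigma\in R$. Expand $\Delta x$ in independent pairs and apply $\phi$ to the antipode identities. This gives $\phi\sigma*\phi=\phi*\phi\sigma=e$. Hence $\phi|_S\in\mathcal G_1(S)$, and both criteria hold. ∎

**Example 1: the criterion can fail.** Take $H=K[g^{\pm1}]$ with $g$ group-like, and
$$A=K((t))=K[[t]]\oplus t^{-1}K[t^{-1}],$$
with all pairs independent. On each simple subcoalgebra $Kg^n$, the group $\mathcal G_2$ is trivial. So a character factorises exactly when $\phi(g)\in K[[t]]^\times$.

**Example 2: a non-connected source with a partial product.** Let $\Gamma$ be the free abelian group on $g_1,g_2,\dots$. Take a basis $\gamma x_E$, with $\gamma\in\Gamma$ and $E\subset\mathbb N$ finite. Declare two linear combinations independent when every index set in one is disjoint from every index set in the other. Put $g_E=\prod_{i\in E}g_i$ and
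$$\gamma x_E\cdot\gamma'x_{E'}=\gamma\gamma'x_{E\sqcup E'},\qquad \Delta(\gamma x_E)=\sum_{L\subseteq E}\gamma x_L\otimes\gamma g_Lx_{E\setminus L}.$$
This is a locality Hopf algebra with coradical $K\Gamma$ and antipode $\sigma(\gamma x_E)=(-1)^{|E|}\gamma^{-1}g_E^{-1}x_E$. Theorem A applies to it. It is not connected, as [CGPZ] requires, and its product is not everywhere defined, as [Ko] requires.

## 5. Proof of Theorem B

**Part 1.** Existence and uniqueness are Lemma 4(b).

In the multiplicative setting $J=1$. Let $G=X\otimes Y$. By (C4), $G_0=K(1\otimes1)$. So both $m^*\chi$ and $\chi'=p_1^*\chi+p_2^*\chi$ lie in $I(G)$. By the commutation in Lemma 5, both solve the equation of Lemma 4(b) for $\psi=m^*\phi$. Hence they are equal, and
$$m^*\exp(P\chi)=\exp(p_1^*P\chi+p_2^*P\chi)=p_1^*\exp(P\chi)*p_2^*\exp(P\chi).$$
The same holds with $P'$ in place of $P$. By Lemma 5, both factors are locality characters.

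**Part 2, existence.** The condition is necessary because $\exp z$ restricts to $e$ on each $S$.

If it holds, Lemma 3 gives $u\in\mathcal G_1$ with $u^{-1}*\phi\in e+I$. By Lemma 4(b),
$$\phi=u*\exp(P\chi)*\exp(P'\chi)$$
for some $\chi\in I$. Since $A_1$ is a locality subalgebra, $\exp(P\chi)\in e+I_1\subseteq\mathcal G_1$. Take $\phi_1^{-1}=u*\exp(P\chi)$ and $z=P'\chi$.

If $A_2$ is also a locality subalgebra, then $\exp z\in\mathcal G_2$, so this is the Birkhoff factorisation.

**Part 2, uniqueness.** It suffices to prove, on any test coalgebra $G$, that
$$\exp z=w*\exp z',\quad w\in\mathcal G_1(G),\quad z,z'\in I_2(G)\quad\Longrightarrow\quad w=e,\ z=z'. \tag{7}$$
The hypothesis forces $w\in e+I_1(G)$, so $y=\log w$ lies in $I_1(G)$. Both $z$ and $y+z'$ solve the equation of Lemma 4(b) for $\psi=\exp z$. Thus $z=y+z'$, and comparing components gives $y=0$.

**Part 2, multiplicativity.** Let $G=X\otimes Y$ and $z'=p_1^*z+p_2^*z$. By (C4), $z'\in I_2(G)$. From $m^*\phi=p_1^*\phi*p_2^*\phi$ and Lemma 5 we obtain
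$$m^*\exp z=w*\exp z',\qquad w=m^*\phi_1*(p_1^*\phi_1*p_2^*\phi_1)^{-1}\in\mathcal G_1(G).$$

To apply (7) we must show that $m^*z$ vanishes on $G_0$. This needs proof, because the coradical of a bialgebra need not be closed under multiplication.

Put $h=m^*\exp z-e$. The last display shows that $h\in R_1(G)+I(G)$. This space is closed under convolution, and each of its elements maps $G_0$ into $A_1$. Pulling back the identity $z=\log\exp z$ gives the pointwise finite sum
$$m^*z=\sum_{n\ge1}\frac{(-1)^{n-1}}n\,h^{*n}.$$
Therefore $(m^*z)(G_0)\subseteq A_1\cap A_2=0$.

Now (7) gives $w=e$ and $m^*z=z'$. So $\phi_1$ and $\exp z$ satisfy (6), and Lemma 5 completes the proof. ∎

## 6. Proof of Theorem C

**Sufficiency.** Let $P$ be a polar-stable projection onto the locality subalgebra $A_1$. Take $\chi\in R_{\{\phi\}}$ from Theorem B(1), and set $\phi_+=\exp(P\chi)$.

This is an $A_1$-valued locality character. If $\phi$ is $A_1$-valued, then $\chi=\log\phi$ by uniqueness, so $\phi_+=\phi$. This proves (R1). Condition (R2) holds because $\phi_+\in R_{\{\phi\}}$.

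For (R3), note that $\Phi'=\{f\theta:f\in R_{\{\phi\}}\}$ is a compatible family on $H'$ containing $\phi\theta$. The map $f\mapsto f\theta$ is a homomorphism $R_{\{\phi\}}\to R_{\Phi'}$ that commutes with $P$ and with pointwise finite sums. Also $\chi\theta(1)=0$. So $\chi\theta$ solves the equation of Theorem B(1) for $\phi\theta$. By uniqueness in $R_{\Phi'}\supseteq R_{\{\phi\theta\}}$, we get $(\phi\theta)_+=\phi_+\theta$.

**Necessity.** This argument works in any characteristic. We use three connected graded locality Hopf algebras in which $x$ and $y$ are primitive:
$$H_1=\langle1,x\rangle,\qquad H_2=\langle1,x,y\rangle,\qquad H_3=\langle1,x,y,xy\rangle.$$
In $H_1$ and $H_2$, two elements are independent only when one is a scalar. In $H_3$ we also declare $\langle1,x\rangle\top\langle1,y\rangle$, with $yx=xy$ and $\Delta(xy)=\Delta(x)\Delta(y)$.

Locality characters on $H_1$ and $H_2$ can take arbitrary values on the generators. On $H_3$, the values at $x$ and $y$ can be any independent pair.

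Suppose that a rule exists. For $a\in A$, let $\phi^a$ be the character of $H_1$ with $\phi^a(x)=a$, and define $P(a)=(\phi^a)_+(x)$. A primitive element $w$ of any $H$ defines a morphism $H_1\to H$ with $x\mapsto w$. So (R3) gives
$$\phi_+(w)=P(\phi(w))\qquad\text{for all primitive }w. \tag{8}$$

Applying (8) to $w=\alpha x+\beta y$ in $H_2$ shows that $P$ is linear. By (R1), it is a projection onto $A_1$.

For $a\top b$, take the character of $H_3$ with $x\mapsto a$ and $y\mapsto b$. Then (R2) gives $P(a)\top b$, so $P$ is polar-stable. If moreover $a,b\in A_1$, then
$$ab=\phi_+(x)\phi_+(y)=\phi_+(xy)\in A_1.$$
So $A_1$ is a locality subalgebra.

**The condition is strictly weaker than Rota–Baxter.** Let $\dim V=2$ and $A=K1\oplus V\oplus V^*$. Declare two elements independent if one is a scalar, or if one lies in $K1\oplus V$ and the other in $K1\oplus V^*$. Set $v\xi=\xi v=\xi(v)1$ for $v\in V$ and $\xi\in V^*$.

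The polar sets are $A$, $K1\oplus V$, $K1\oplus V^*$ and $K1$, and each is closed under products of independent elements. Every pairwise independent triple contains a scalar, so associativity holds. The product extends bilinearly to $A\times A$, so it is linear on $A\otimes_\top A$. Thus $A$ is a commutative locality algebra.

Take $A_1=K1$. Every projection $a\mapsto\lambda(a)1$ onto $A_1$ is polar-stable. If $\ker\lambda$ were a locality subalgebra, applying $\lambda$ to $(v-\lambda(v)1)(\xi-\lambda(\xi)1)$ would give
$$\xi(v)=\lambda(v)\lambda(\xi)\quad\text{for all }v,\xi.$$
This is impossible, since the pairing has rank two.

**Failure in characteristic $p$.** Let $K=A_1=\mathbb F_p$ and $A=K[a]/(a^p-a-1)$, with all pairs independent. The condition of the theorem holds.

Take $H=K[x]$ with $x$ primitive, and $\phi(x)=a$. The element $x^p-x$ is primitive and has image $1$. If a rule existed, (8) would give $\phi_+(x^p-x)=1$. But $\phi_+(x)\in\mathbb F_p$, so $\phi_+(x)^p-\phi_+(x)=0$. This is a contradiction. ∎

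## 7. Proof of Theorem D

We construct a coproduct on fractions that is compatible with orthogonal products. We then deduce freeness by an argument modelled on the Hopf–Leray theorem [MM]. Related coproducts are known for Chen fractions (see [GXZ]) and for Steinberg modules (see [CRR]). We do not use those results.

### 7.1 A coproduct on fractions

Let $j_U:\mathcal M(U)\to F_U$ be the projection given by (3). It has three properties.

- **(J1)** If $U\ne0$, it kills $\mathcal O(U)$.
- **(J2)** It kills homogeneous germs of positive degree. Indeed, it commutes with rational dilations, and $F_U$ is spanned by homogeneous elements of nonpositive degree.
- **(J3)** If $U_1\perp U_2$ and $g_i\in\mathcal M(U_i)$, then $j_{U_1\oplus U_2}(g_1g_2)=j_{U_1}(g_1)j_{U_2}(g_2)$. Indeed, the product of the summands indexed by $U_1'$ and $U_2'$ lies in the summand indexed by $U_1'\oplus U_2'$.

Let $\operatorname{Rat}(V)\subseteq\mathcal M(V)$ be the polynomial ring $\operatorname{Sym}(V)$ with all nonzero linear forms inverted. Fix $U\subseteq V$ and put $W=V\ominus U$. For $\ell\in V$, write $\ell=\ell_U+\ell_W$ and set
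$$E(\ell)=t\,\ell_U\otimes1+1\otimes\ell_W.$$
If $\ell\ne0$, the lowest nonzero coefficient of $E(\ell)$ is a unit in $\operatorname{Rat}(U)\otimes\operatorname{Rat}(W)$. So $E$ extends to an algebra homomorphism
$$E:\operatorname{Rat}(V)\to\big(\operatorname{Rat}(U)\otimes\operatorname{Rat}(W)\big)((t)),\qquad E(f)=\sum_nt^nE_n(f).$$

If $f$ is homogeneous of degree $d$, then $E_n(f)$ has bidegree $(n,d-n)$. By (J2), the following sum is finite:
$$\delta^V_U(f)=\sum_n(j_U\otimes j_W)E_n(f).$$
It defines a linear map $\delta_U^V:F_V\to F_U\otimes F_W$. Directly from the definition,
$$\delta^V_V(f)=f\otimes1,\qquad \delta^V_0(f)=1\otimes f. \tag{9}$$

**Lemma 6.** *Let $V=V_1\oplus\dots\oplus V_k$ be an orthogonal decomposition, let $f_i\in F_{V_i}$, and put $U_i=U\cap V_i$. Then*
$$\delta_U^V(f_1\cdots f_k)=\begin{cases}\prod_i\delta^{V_i}_{U_i}(f_i)&\text{if }U=\bigoplus_iU_i,\\[2pt]0&\text{otherwise.}\end{cases}$$

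*Proof.* We may assume that each $f_i$ is a simplex fraction. Put $U'=\bigoplus_iU_i$.

Suppose that $U'=U$. Then $W=\bigoplus_i(V_i\ominus U_i)$, and $E$ restricts on $\operatorname{Rat}(V_i)$ to the corresponding map for $U_i\subseteq V_i$. The formula follows from the multiplicativity of $E$ and from (J3).

Suppose that $U'\ne U$. Each linear factor $L$ of a denominator lies in some $V_i$. If $L\in U$, then $L\in U'$ and $E(L^{-1})=t^{-1}L^{-1}\otimes1$. If $L\notin U$, the coefficients of $E(L^{-1})$ lie in $\operatorname{Sym}(U)\otimes\operatorname{Rat}(W)$. So all coefficients of $E(f_1\cdots f_k)$ lie in
$$\big(\operatorname{Rat}(U')\cdot\operatorname{Sym}(U\ominus U')\big)\otimes\operatorname{Rat}(W).$$
By (J3) and (J1), the map $j_U$ kills the first tensor factor. ∎

### 7.2 Proof of part 1

We use induction on $\dim V$. For $V=0$ the map is the identity of $\mathbb Q$. For $V\ne0$, surjectivity follows from $F_V=N_V\oplus D_V$ and the induction hypothesis.

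For injectivity, suppose that $(x_{\mathcal U})$ is a nonzero element of the kernel. Among all members of the sets $\mathcal U$ with $x_{\mathcal U}\ne0$, choose a space $U$ of largest dimension. Let $q:F_U\to N_U$ be the projection along $D_U$, and put
$$\partial=(q\otimes\mathrm{id})\,\delta^V_U.$$

Consider a product $n_1\cdots n_k$ with $n_i\in N_{V_i}$, where $\mathcal U=\{V_1,\dots,V_k\}$ and $x_{\mathcal U}\ne0$. By Lemma 6, $\partial$ kills this product unless $U=\bigoplus_i(U\cap V_i)$. If two of these intersections are nonzero, the first tensor factor lies in $D_U$, so $\partial$ again kills the product.

In the remaining case $U\subseteq V_i$ for some $i$, and $U=V_i$ by maximality. Lemma 6 and (9) then give
$$\partial(n_1\cdots n_k)=n_i\otimes\prod_{l\ne i}n_l.$$

Applying $\partial$ to the relation therefore yields
$$\sum_{\mathcal U\ni U}(\mathrm{id}_{N_U}\otimes\mathrm{mult})(x_{\mathcal U})=0\quad\text{in }N_U\otimes F_{V\ominus U}.$$
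By the induction hypothesis for $V\ominus U$, we get $x_{\mathcal U}=0$ for every $\mathcal U$ containing $U$. This contradicts the choice of $U$. ∎

### 7.3 Proof of parts 2 and 3

By (3) and part 1,
$$\mathcal M(V)=\bigoplus_{\{U_1,\dots,U_k\}}N_{U_1}\otimes\dots\otimes N_{U_k}\otimes\mathcal O\Big(V\ominus\bigoplus_iU_i\Big). \tag{10}$$
The sum is over all sets, including the empty set, of nonzero pairwise orthogonal subspaces of $V$.

Given arbitrary linear maps $\tau_U:N_U\to\mathcal M(U)$, use (10) to define
$$T_\tau(n_1\cdots n_kh)=\tau_{U_1}(n_1)\cdots\tau_{U_k}(n_k)\,h.$$
This definition is compatible with enlarging $V$, so it gives a linear operator on $\mathcal M$. The operator fixes $\mathcal M_+$ and preserves every $\mathcal M(V)$.

The product of two such monomials in orthogonal spaces is again such a monomial. Hence $T_\tau$ is multiplicative on orthogonal pairs. By (10), it is the only operator with these properties that extends the maps $\tau_U$.

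An operator on $\mathcal M$ is polar-stable exactly when it preserves every $\mathcal M(V)$. Sufficiency is clear. For necessity, note that $\mathcal M(V)$ is the polar set of the linear forms orthogonal to $V$.

**Part 2.** A multiplicative scheme $\pi$ sends $N_U$ into $\mathcal M(U)\cap\mathcal M_+=\mathcal O(U)$, and it is determined by these restrictions. Conversely, any maps $\tau_U:N_U\to\mathcal O(U)$ give a multiplicative scheme $T_\tau$.

An evaluator is likewise determined by its restrictions $\tau_U:N_U\to\mathbb Q$. Any such family is realised by $\mathrm{ev}_0T_\tau$.

**Part 3.** Given a multiplicative scheme $\pi$, put $\tau_U(n)=n+\pi(n)$ and $T=T_\tau$. Since $\pi(n_i)\in\mathcal O(U_i)$, the operator $T-\mathrm{id}$ maps the summand of (3) indexed by $U$ into summands indexed by proper subspaces of $U$. So $T-\mathrm{id}$ is nilpotent on each $\mathcal M(V)$, and $T$ is bijective there.

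The inverse of $T$ therefore also preserves every $\mathcal M(V)$ and is multiplicative on orthogonal pairs. Thus $T$ is a locality algebra automorphism. The multiplicative schemes $\pi_+T$ and $\pi$ agree on every $N_U$, so they are equal.

By the proof of part 2, each evaluator equals $\mathrm{ev}_0\pi$ for a scheme with $\pi(N_U)\subseteq\mathbb Q$. It therefore equals $\mathrm{ev}_0\pi_+T$. ∎

In the evaluator case, $T$ preserves $\bigoplus_UF_U$, and $T-\mathrm{id}$ strictly lowers both the order of the pole and the dimension of the supporting space. So $T$ also preserves the two residues used in [GPZ2] to define the locality Galois group.
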